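\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\tow}{\mathrm{tow}}
\newcommand{\adh}{\mathrm{adh}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\QSAT}{\mathrm{QSAT}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\eneg}{\mathbf{not}\,}
\newcommand{\sat}{\mathit{sat}}
\newcommand{\bad}{\mathit{bad}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\head}[1]{\par\smallskip\noindent\textbf{#1}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title{Optimal Structural Decompositions of Epistemic Logic Programs\\ and Quantified Boolean Formulas}
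\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether an epistemic logic program has a world view can be decided in time triple exponential in its treewidth, and matching lower bounds are known. We show that treewidth is nevertheless the wrong parameter, and we identify the right one. The same running time is achieved for the least $k$ that admits a tree decomposition in which adjacent bags share at most $k$ vertices, while the bags have up to $2^{2^k}$ vertices. This parameter is optimal up to polylogarithmic factors: \emph{every} graph on which it has value $k$ hosts, with congestion $O(\log^2k)$, programs that need time triple exponential in $\Omega(k/\log k)$, provided that 3-SAT needs circuits of size $2^{N^{\Omega(1)}}$. More generally, we determine up to a polynomial the optimal width measure for quantified Boolean formulas at every level of the polynomial hierarchy above NP, and for disjunctive answer set programs. The lower bounds rest on a new grid-type theorem for these measures.
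\end{abstract}

\section{Introduction}

Epistemic logic programs (ELPs), which go back to Gelfond~\cite{G91}, extend Answer Set Programming (ASP) by letting a rule refer to what is true in all answer sets. Under the semantics of Shen and Eiter~\cite{SE16}, deciding whether an ELP has a world view is $\Sigma^P_3$-complete. Hecher, Morak and Woltran~\cite{HMW20} began the structural study of this problem and solved it in time $2^{2^{2^{O(k)}}}\cdot n$ on programs of size $n$ and treewidth $k$.

Their bound is part of a general pattern. Write $\tow(0,k)=k$ and $\tow(i+1,k)=2^{\tow(i,k)}$. Quantified Boolean formulas (QBFs) with $\ell$ blocks and treewidth $k$ can be evaluated in time $\tow(\ell,O(k))\cdot\poly(n)$~\cite{C04}, and there are matching conditional lower bounds~\cite{PV06,LM17,FHP20}. Such bounds have since been proved for fragments of ELPs~\cite{FH23}, for parameters larger than treewidth~\cite{FGHSO23}, and for monadic second order (MSO) logic~\cite{LPSXZ26}.

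All of these lower bounds exhibit \emph{some} hard instances of each width. They do not say which graphs are hard, and hence whether treewidth is what a decomposition should minimize. At the level of NP this is understood. Marx~\cite{M10} and Chandrasekaran, Srebro and Harsha~\cite{CSH08} showed that treewidth cannot be beaten substantially on any class of graphs. Kreutzer and Tazari~\cite{KT10} proved a related intractability result for MSO, which does not concern the tower. To our knowledge, no analogue is known at any higher level.

We answer the question at all higher levels, and the answer is not treewidth. Treewidth identifies two quantities: the size of a bag, and the size of its intersection with a neighbouring bag. Above NP they must be measured on different scales. This leads to measures $w_1,w_2,\dots$, where $w_1$ is treewidth plus one. We compare them with all \emph{robust} parameters. These are the parameters that, like treewidth and pathwidth, grow by a factor of at most $\poly(\lambda)$ under embeddings of congestion $\lambda$ (Definition~\ref{def:host}).

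\head{Contributions.} All parameters refer to the incidence graph, and no decomposition has to be supplied.
\begin{itemize}
\item World view existence can be decided in time $\tow(3,O(w_3))\cdot n$ (Theorem~\ref{thm:elp}). This contains the bound of~\cite{HMW20}, and $w_3$ can be doubly exponentially smaller than treewidth.
\item QBFs with $\ell\ge2$ blocks can be evaluated in time $\tow(\ell,\poly(w_\ell))\cdot\poly(n)$. With $\ell=2$, the same bound holds for disjunctive ASP (Theorem~\ref{thm:qbf}).
\item We prove a grid-type theorem: $w_\ell$ is large exactly if the graph contains a certain nested system of congested biclique minors (Theorem~\ref{thm:structure} and Lemma~\ref{lem:converse}).
\item We prove corresponding lower bounds for every single graph (Theorem~\ref{thm:hard}). Hence no robust parameter that supports these running times is smaller than $w_3$ by more than a polylogarithmic factor for ELPs, or smaller than $w_\ell$ by more than a polynomial for QBFs (Corollary~\ref{cor:opt}).
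\end{itemize}
Only Corollary~\ref{cor:opt} is conditional. Earlier lower bounds mostly assume the Exponential Time Hypothesis, for which refutations have recently been announced; see~\cite{SH26}. We use the following hypothesis, which those results do not affect.
\begin{quote}
(H) There is a $\delta>0$ such that, for all large $N$, every circuit that decides 3-SAT with $N$ variables has size at least $2^{N^\delta}$.
\end{quote}

\section{Preliminaries}

The number $\ell$ is fixed throughout, and constants may depend on it. Logarithms are binary.

\head{Logic Programs.} A program is a finite set of rules $a_1\vee\dots\vee a_r\leftarrow B$, where the body $B$ consists of expressions $a$, $\neg a$ and $\neg\neg a$ over propositional atoms. Its GL-reduct with respect to a set $M$ of atoms replaces each negated expression by its truth value in $M$. The set $M$ is an \emph{answer set} if it is a minimal model of this reduct. \emph{ASP consistency} asks whether an answer set exists.

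In an ELP $\Pi$, bodies may also contain $\eneg L$ and $\neg\eneg L$ for literals $L$. For a consistent set $I$ of literals, the program $\Pi^I$ replaces $\eneg L$ by $\neg L$ if $L\in I$, and by $\top$ otherwise; $\neg\neg\neg a$ is read as $\neg a$. The set $I$ is a \emph{candidate world view} if $\Pi^I$ has an answer set and $I$ consists of exactly the literals that are true in all answer sets of $\Pi^I$. A \emph{world view} is a subset-minimal candidate~\cite{SE16,M19,HMW20}. Thus \emph{world view existence} asks whether there is a candidate.

\head{Quantified Boolean Formulas.} $\QSAT_\ell$ is the truth problem for prenex CNF formulas with $\ell$ alternating, possibly empty blocks. We number the blocks from the inside, and block~1 is existential. The \emph{incidence graph} joins each clause to its variables, or each rule to its atoms. Circuits have negations and unbounded conjunctions and disjunctions. The \emph{Tseitin encoding} of a circuit uses a variable of block~1 and a clause for each gate, and a binary clause for each connection.

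\head{Tree Decompositions.} For a vertex set $A$, let $N(A)$ be the set of its neighbours outside $A$, and let $N[A]=A\cup N(A)$. Two sets \emph{touch} if they intersect or are joined by an edge. A \emph{tree decomposition (TD)} of a graph $G$ is a rooted tree $T$ with bags $\chi(t)\subseteq V(G)$, such that every edge lies in a bag and the bags containing any one vertex form a nonempty subtree. The \emph{adhesion} $\adh(t)$ is the intersection of $\chi(t)$ with the bag of its parent, and is empty at the root. Let $U_t$ be the set of vertices that occur only at or below $t$. Then $N(U_t)\subseteq\adh(t)$.

\head{Connectivity.} A set $X\subseteq V(G)$ is \emph{$K$-connected} if any two subsets of $X$ of the same size $r\le K$ are joined by $r$ disjoint paths of $G$. It is a \emph{$K$-core} if, in addition, every component of $G-X$ has fewer than $K$ neighbours. We use Menger's theorem and the following three results.

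\begin{theorem}[Korhonen~\cite{K25}]\label{thm:lean}
Given $G$ and $K$, one can compute in time $K^{O(K^2)}\cdot|G|$ a TD whose adhesions have fewer than $K$ vertices and whose bags are $K$-connected. In particular, its bags are $K$-cores.
\end{theorem}

\begin{theorem}[Chekuri and Chuzhoy~\cite{CC16}]\label{thm:grid}
A graph with no $m\times m$ grid minor has treewidth $m^{O(1)}$.
\end{theorem}

\begin{theorem}[Hind and Oellermann~\cite{HO96}; see~\cite{CK09}]\label{thm:ho}
Let some vertices of a graph be terminals, and let any two terminals be joined by $k$ paths that share no edge and no non-terminal. Then every edge between two non-terminals can be deleted or can be contracted so that this property is preserved.
\end{theorem}

\begin{lemma}\label{lem:3K}
Let $X$ be $K$-connected and $|Z|<K$. Consider disjoint sets $U\subseteq V(G)\setminus Z$, each with $N(U)\subseteq Z$ and $|U\cap X|<K$. Together they contain fewer than $3K$ vertices of $X$.
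\end{lemma}
\begin{proof}
Otherwise they can be split into two groups with at least $K$ vertices of $X$ each, and $Z$ separates these groups.
\end{proof}

\section{A Width Measure for Each Level}

\begin{definition}\label{def:width}
Let $k\ge1$. A node $t$ of a TD is \emph{thin} if $|\adh(t)|\le k$, and \emph{thick} otherwise. A thin node has \emph{rank} $\ell-1$. The rank of a thick node is that of its parent minus two. The TD is \emph{$(\ell,k)$-tapered} if no rank is negative and every bag of rank $j$ has at most $\tow(j,k)$ vertices. The least $k$ for which $G$ has such a TD is denoted by $w_\ell(G)$.
\end{definition}

A thick node has more than $k$ vertices, so its rank is at least $1$. For $\ell\le3$ all nodes are therefore thin. Thus $w_2(G)\le k$ asks for adhesions of size at most $k$ and bags of size at most $2^k$, and $w_3(G)\le k$ allows bags of size $2^{2^k}$. From $\ell=4$ on, larger adhesions are permitted, at the price of two exponentials in the bag size. No $w_\ell$ exceeds the treewidth plus one. Since the treewidth is less than $\tow(\ell-1,w_\ell)$, the difference between the measures is quantitative.

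\begin{example}
Assemble an ELP in a tree-like way from any number of modules, each with at most $2^{2^k}$ atoms and rules, such that neighbouring modules share at most $k$ atoms. Then $w_3\le k$. A single dense module raises the treewidth to $\Omega(2^{2^k})$. The treewidth bound is then fivefold exponential in $k$, whereas Theorem~\ref{thm:elp} below is threefold exponential.
\end{example}

To speak about the instances that have the shape of a given graph, we use embeddings with congestion, as in~\cite{M10}. They can also be seen as decompositions modelled on a graph instead of a tree~\cite{DK05}.

\begin{definition}\label{def:host}
A graph $G$ \emph{hosts} a graph $H$ with \emph{load} $\lambda$ if the vertices of $H$ can be placed on nonempty connected vertex sets of a subdivision of $G$, such that the sets of adjacent vertices intersect and no vertex lies in more than $\lambda$ sets. An instance is hosted if its incidence graph is. A graph parameter $p\ge1$ is \emph{robust} if there is a constant $c$ such that $p(H)\le(2\lambda)^c\,p(G)$ whenever $G$ hosts $H$ with load $\lambda$.
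\end{definition}

\begin{proposition}
If $G$ hosts $H$ with load $\lambda$, then $w_\ell(H)\le3\lambda\,w_\ell(G)$. Hence $w_\ell$ is robust.
\end{proposition}
\begin{proof}
Take an $(\ell,k)$-tapered TD of $G$. For each subdivided edge, attach a path of bags of size three. The result is $(\ell,3k)$-tapered. Now replace each vertex by the vertices of $H$ placed on it. Bags and adhesions grow by a factor of at most $\lambda$. With parameter $3\lambda k$, thin nodes stay thin, so no rank decreases. Finally, $\lambda\,\tow(j,3k)\le\tow(j,3\lambda k)$.
\end{proof}

Some load is needed for any lower bound in terms of $w_3$. The graph $K_{k,m}$ has $w_3=\Omega(k)$ for large $m$, by Lemma~\ref{lem:converse}, while MSO problems are only doubly exponential in the vertex cover number~\cite{L12}.

\section{Dynamic Programming with Large Bags}

We use types in the usual way (cf.~\cite{C04,PV06}). The point of this section is that few of them occur.

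\head{Types.} Fix a QBF. A \emph{piece} is a pair $(U,B)$ of disjoint vertex sets of the incidence graph with $N(U)\subseteq B$. The vertices in $U$ are \emph{private}, and $B$ is the \emph{boundary}. Suppose that values are fixed for the private variables outside block~1. The \emph{level-1 type} of the piece is the set of pairs $(\alpha,Y)$, where $\alpha$ assigns the variables of $B$ and $Y$ is a set of clauses of $B$, with the following property. Some assignment to the private variables of block~1 makes, together with $\alpha$, all private clauses true, and makes a private literal true in each clause of $Y$.

If values are fixed for the private variables outside blocks $1,\dots,i+1$, the \emph{level-$(i+1)$ type} is the set of level-$i$ types obtained from all assignments to the private variables of block $i+1$. There are at most $\tow(i+1,|B|)$ types of level $i$ over $B$. Types support three operations.
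\begin{itemize}
\item \emph{Product.} The union of two disjoint pieces with the same boundary and with level-1 types $x,y$ has the type $xy=\{(\alpha,Y\cup Y')\mid(\alpha,Y)\in x,\ (\alpha,Y')\in y\}$. At higher levels the product is taken elementwise. It is associative and commutative.
\item \emph{Enlarging the boundary} by vertices outside $U\cup B$. Each $\alpha$ is extended in all ways.
\item \emph{Making a set $L\subseteq B$ private}, if $N(L)\subseteq U\cup B$. At level~1, the new type is determined by the old type, the signed incidence graph on $B$, and the values in $L$ outside block~1. At level $i+1$, apply the level-$i$ operation to every member and every assignment to the variables of $L$ in block $i+1$.
\end{itemize}

\begin{theorem}\label{thm:elp}
World view existence for an ELP $\Pi$ with incidence graph $G$ can be decided in time $\tow(3,O(w_3(G)))\cdot|\Pi|$.
\end{theorem}
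\begin{proof}
\step{The decomposition.} Suppose $w_3(G)\le k$, put $m=\tow(2,k)$, and let $X$ be $(k+1)$-connected with $|X|>k$. In a $(3,k)$-tapered TD, take a lowest node $t$ with $|U_t\cap X|>k$. At most $k$ vertices of $X$ lie outside $U_t\cup\adh(t)$. Apply Lemma~\ref{lem:3K} to the children of $t$ with each given adhesion. This yields $|X|\le k+m+3(k+1)(m+1)^k\le\tow(2,3k)$. So we run Theorem~\ref{thm:lean} with $K=k+1$ for $k=1,2,\dots$ until all bags have size at most $\tow(2,3k)$. This happens for some $k\le w_3(G)$.

\step{The formula.} Consider the statement ``$M$ is not a model of $\Pi^I$, or $M'\subsetneq M$ is a model of its GL-reduct with respect to $M$''. It is expressed by a circuit with $O(1)$ inputs and gates for each atom, rule and atom occurrence, and $O(1)$ global gates. The Tseitin encoding is a CNF $\varphi(I,M,Z)$, with $M'$ included in $Z$, such that $\exists Z\varphi$ holds iff $M$ is not an answer set of $\Pi^I$. In the TD, replace each atom and rule by its variables and clauses, put the global ones into every bag, and add a leaf for each occurrence. We obtain a TD for $\varphi$ with adhesions of size $O(k)$ and bags of size $\tow(2,O(k))$.

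\step{The tables.} We use the three sets of~\cite{HMW20}, with $Z$ as block~1. A \emph{row} of a piece is a triple $(\cM,\cK,\cS)$ of sets of level-1 types such that, for some consistent $I$ on the private atoms,
\begin{itemize}
\item $\cM$ consists of the types of all assignments $M$ to the private atoms;
\item $\cK$ consists of the types of those $M$ that falsify a literal of $I$;
\item $\cS\subseteq\cM$ contains, for each private atom $a$ with $a,\neg a\notin I$ and each truth value, the type of some $M$ that gives $a$ this value.
\end{itemize}
For the whole formula, with empty boundary, $M$ has the empty type iff it is an answer set of $\Pi^I$. Hence a world view exists iff some row satisfies $\emptyset\in\cM$, $\emptyset\notin\cK$ and $\cS\subseteq\{\emptyset\}$.

Suppose that a piece consists of $r$ smaller pieces and a set $L$ of further private vertices. Choose a row $(\cM_i,\cK_i,\cS_i)$ of each smaller piece, and choose $I$ on the atoms of $L$. Every tuple $(x_1,\dots,x_r,M_L)$, where $x_i\in\cM_i$ and $M_L$ assigns the atoms of $L$, determines a level-1 type of the large piece. Let $\cM$ collect the types of all tuples. Let $\cK$ collect those where some $x_i\in\cK_i$ or $M_L$ falsifies a literal of $I$. Allow every $\cS\subseteq\cM$ that contains the type of a tuple with $x_i=x$ for each $i$ and $x\in\cS_i$, and the type of a suitable tuple for each value of each atom of $L$ that $I$ leaves open. These triples are rows, because $M$ can be chosen independently on the parts. Every row arises in this way: take for $\cS_i$ the types of the restrictions of its witnessing assignments.

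\step{The running time.} At a node, first merge the children with equal adhesion, two at a time. This leaves $r\le\tow(2,O(k))^{O(k)}=\tow(2,O(k))$ pieces, which we combine with the bag in one step. A piece with boundary size $O(k)$ has $\tow(2,O(k))$ level-1 types and $\tow(3,O(k))$ rows. The number of choices and tuples in a step is thus at most $\tow(3,O(k))^{r}\cdot2^{O(|L|)}=\tow(3,O(k))$. The number of steps is linear in the size of the TD.
\end{proof}

For $\ell\ge4$, a node can have arbitrarily many thick children with the same adhesion. The next lemma shows that few of them matter. It accounts for the step of two in Definition~\ref{def:width}.

\begin{lemma}\label{lem:two}
Let $\Gamma$ be a set of $g$ elements of a commutative semigroup, with $x^{p+1}=x^p$ for all $x\in\Gamma$.
\begin{enumerate}
\item Every nonempty $Y\subseteq\Gamma$ satisfies $Y^{gp+1}=Y^{gp}$.
\item Let $\cY_1,\dots,\cY_n$ be nonempty families of nonempty subsets of $\Gamma$. There is a set $J$ of at most $p\,2^{O(g)}$ indices such that every member of $\prod_{i\le n}\cY_i$ contains a member of $\prod_{i\in J}\cY_i$, and conversely.
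\end{enumerate}
\end{lemma}
\begin{proof}
Put $\theta=gp$. Among $\theta+1$ factors, one occurs more than $p$ times and can be dropped. Among $\theta$ factors, one occurs at least $p$ times and can be repeated. This proves (1).

For (2), mark for each $Y\subseteq\Gamma$ some $2^g\theta+1$ indices $i$ with $Y\in\cY_i$. Also mark for each $O\subseteq\Gamma$ some $g\theta+1$ indices $i$ such that no member of $\cY_i$ is contained in $O$. In both cases, mark all such indices if there are fewer. Let $J$ be the set of marked indices. It suffices to compare the products over $J'$ and $J'\cup\{i\}$, where $J\subseteq J'$ and $i\notin J'$.

Let $Y_h\in\cY_h$ be chosen for $h\in J'\cup\{i\}$. Since $i$ is unmarked, more than $2^g\theta$ indices $h\in J$ have $Y_i\in\cY_h$. More than $\theta$ of them have chosen the same set. Let one of these choose $Y_i$ instead, and drop $i$. By (1), the product is unchanged.

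Conversely, let $Y_h\in\cY_h$ be chosen for $h\in J'$. Let $O$ be the set of elements that lie in $Y_h$ for more than $\theta$ indices $h$. At most $g\theta$ indices have $Y_h\not\subseteq O$. So the quota for $O$ was not reached, and the unmarked family $\cY_i$ has a member $Y\subseteq O$. We claim that $Y\prod_hY_h\subseteq\prod_hY_h$. Take $y\in Y$ and $y_h\in Y_h$. More than $gp$ indices have $y\in Y_h$, and more than $p$ of them have the same $y_h$. Replacing one of these $y_h$ by $y$ turns $\prod_hy_h$ into $y\prod_hy_h$.
\end{proof}

\begin{proposition}\label{prop:dp}
Given an $(\ell,k)$-tapered TD of the incidence graph, where $\ell\ge2$, $\QSAT_\ell$ can be decided in time $\tow(\ell,\poly(k))\cdot\poly(n)$.
\end{proposition}
\begin{proof}
Order level-1 types by inclusion. At higher levels, let $X\le Y$ if every $x\in X$ has a $y\in Y$ with $y\le x$. This says that $Y$ is at least as good as $X$ for the player who chooses from it, and it holds if $X\subseteq Y$. By induction on the level, the three operations are monotone. For the whole formula, a level-1 type is winning iff it is nonempty, and a higher type is winning iff it has a member that is not winning. This is monotone too. We may therefore identify $X$ and $Y$ whenever $X\le Y\le X$, and store a type as the list of its minimal members.

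We compute the level-$\ell$ type of $(U_t,\adh(t))$ from the leaves up. At $t$, we enlarge the boundaries of the children to $\chi(t)$, multiply their types one at a time, and make $\chi(t)\setminus\adh(t)$ private. It remains to count the types involved. Say that a number has \emph{order $i$} if it is at most $\tow(i,\poly(k))$.

\step{Claim.} Fix a boundary $B$ and $j\ge1$. Over all formulas, all $(\ell,k)$-tapered TDs, all nodes $t$ of rank $j$ with adhesion $B$, and all values of the outer variables, the number of level-$j$ types of $(U_t,B)$ has order $j+1$.

\smallskip
The same bound then holds at each level $i<j$. Indeed, moving the variables of blocks $i+1,\dots,j$ to block $\ell$ turns a level-$i$ type $x$ into the level-$j$ type $\{\cdots\{x\}\cdots\}$.

We prove the claim by induction on $j$. Group the children of $t$ by their adhesion. An adhesion has at most $k$ vertices, or at most $\tow(j-2,k)$ if the child is thick. So the number of groups has order $j$. A group of thin children has at most $\tow(j+1,k)$ possible level-$j$ types.

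A group of thick children occurs only if $j\ge3$. Let $\Gamma$ be the set of all level-$(j-2)$ types that such a child can have. By induction, $g=|\Gamma|$ has order $j-1$. Level-1 types are closed under shrinking $Y$, so they satisfy $x^{p+1}=x^p$ as soon as $p$ exceeds the boundary size. By repeated use of Lemma~\ref{lem:two}(1), the members of $\Gamma$ satisfy this equation for some $p$ of order $j-1$. By Lemma~\ref{lem:two}(2), the level-$j$ type of the group is a product of at most $p\,2^{O(g)}$ families of subsets of $\Gamma$. The number of such products is $2^{p\,2^{O(g)}}$, which has order $j+1$.

The level-$j$ type at $t$ is determined by the types of the groups, the signed incidence graph on $\chi(t)$, and the blocks and fixed values of the variables in $\chi(t)$. The number of bits in this description has order $j$. This proves the claim.

The same count applies to the partial products at $t$. Each level above $j$ costs at most one more exponential. So the number of types of levels below $\ell$ that occur at any step has order $\ell$. Each operation takes time polynomial in this number and in $2^{|\chi(t)|}$.
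\end{proof}

\section{Finding Decompositions or Obstructions}

The basic obstruction is a biclique minor with bounded congestion.

\begin{definition}
A \emph{$(q,m)$-bank} in $A\subseteq V(G)$ consists of $m$ disjoint connected subsets of $A$, its \emph{taps}, and $q$ connected sets, its \emph{wires}, such that every tap touches every wire. It is \emph{external} if its wires are $q$ distinct single vertices of $N(A)$. It is \emph{internal with overlap $c$} if its wires lie in $A$ and no vertex is on more than $c$ of them.
\end{definition}

Put $K(q)=56q\lceil\log(4q+8)\rceil$. The connectivity needed in the next lemma does not depend on the number $m$ of taps. This is essential, since we will take $m$ doubly exponential in $q$.

\begin{lemma}\label{lem:bank}
There is a function $\mu(q,m,\beta)=2^{(q\log(m\beta))^{O(1)}}$ with the following property. Let $m\ge q\ge2$ and $\beta\ge2$. Let $X$ be a $K(q)$-core, and let $A$ satisfy $|N(A)|\le\beta$ and $|A\cap X|\ge\mu(q,m,\beta)$. Then $A$ contains an external $(q,m)$-bank, or an internal $(q,m)$-bank with overlap $25$ for which $G$ has $q$ disjoint paths to $X$, one starting in each wire.
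\end{lemma}
\begin{proof}
Suppose that there is no such bank, and write $K=K(q)$.

\step{Step 1: Separators.} In $G[A]$, contract each component of $G[A]-X$ to a vertex. The contracted vertices are pairwise non-adjacent and have degree less than $K$. The resulting graph has no $m\times m$ grid minor. Otherwise its columns and $q$ of its rows would form an internal bank, with a vertex of $X$ in each row. By Theorem~\ref{thm:grid}, the graph has a TD with bags of size $m^{O(1)}$. Hence there is a $b=Km^{O(1)}$ such that:
\begin{quote}
($*$) For all $Y\subseteq A\cap X$ and $s\ge1$, there is an $S\subseteq A\cap X$ with $|S|\le sb$ such that each component of $G[A]-S$ contains at most $|Y|/s$ vertices of $Y$.
\end{quote}
To find $S$, repeatedly take the bag of a lowest node whose subtree contains more than $|Y|/s$ remaining vertices of $Y$, and discard the vertices in that subtree. This takes at most $s$ bags. Then replace each contracted vertex in them by its neighbours.

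We fix the following numbers:
\begin{gather*}
\tau=\lceil\log(4q+8)\rceil,\qquad h=1+\tau\lceil\log m\rceil,\qquad s=8mK^q,\\
\Lambda=(\beta+K+hsb)^K,\qquad n=K+4sb\Lambda(4m\Lambda^2)^h.
\end{gather*}
Their logarithms are polynomial in $q$ and $\log(m\beta)$.

\step{Step 2: Terminals.} Apply ($*$) to $A\cap X$ with $2n$ in place of $s$. Call a component $D$ of $G[A]-S$ a \emph{terminal} if it meets $X$ and $|N[D]\cap X|\ge K-q$. Any other component that meets $X$ has fewer than $K$ vertices in $X$ and fewer than $K-q$ neighbours in $S$. Fewer than $m\beta^q$ components have $q$ or more neighbours in $N(A)$, since there is no external bank. The remaining non-terminals that meet $X$ have fewer than $K$ neighbours. By Lemma~\ref{lem:3K}, at most
\[
2nb+Km\beta^q+3K(2nb+\beta+1)^K
\]
vertices of $A\cap X$ lie outside terminals. Choose $\mu$ to be at least twice this number. Then there are at least $n$ terminals.

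Fix $R\subseteq A\cap X$ with $|R|=K-q$, and discard the terminals that meet $R$. For each remaining terminal $D$, fix disjoint paths $P^D_1,\dots,P^D_{K-q}$ from $R$ to $N[D]\cap X$. If $D\subseteq C\subseteq A\setminus R$, the \emph{entry tuple} of $D$ in $C$ lists, for each $i$, the last vertex of $P^D_i$ outside $C$. These vertices lie in $N(C)$. Since the paths start in $X$, our assumption implies:
\begin{quote}
($**$) Take subpaths of $q$ different paths of one terminal, which either all lie in $A$ or are all single vertices of $N(A)$. Then no $m$ disjoint connected subsets of $A$ touch all of them.
\end{quote}
A \emph{cell} $u$ consists of a region $C_u\subseteq A\setminus R$ and a family $\cD_u$ of terminals in $C_u$ that have the same entry tuple $(z_i(u))_i$. All our regions will have at most $\beta+K+hsb$ neighbours, and thus at most $\Lambda$ entry tuples. In particular, there is a \emph{root cell} with region $A\setminus R$ and at least $4sb(4m\Lambda^2)^h$ terminals.

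\step{Step 3: Splitting a cell.} Let $|\cD_u|\ge4sb$. Apply ($*$) to a set with one vertex of $X$ from each terminal of $u$, and call the result $S_u$. It meets at most a quarter of the terminals. Each of the others lies in a component of $G[C_u]-S_u$, and no component contains more than $|\cD_u|/s$ of them.

Fewer than $m\Lambda$ components contain a terminal of $u$. Otherwise, $m$ of them would contain terminals with the same entry tuple. Among its $K-q\ge2q$ vertices, $q$ lie in $A$ or $q$ lie in $N(A)$, contrary to ($**$). So the components with fewer than $|\cD_u|/(4m\Lambda)$ terminals account for at most another quarter. At least $s/2$ components remain. Each is the region of a cell with at least $|\cD_u|/(4m\Lambda^2)$ terminals from $\cD_u$, and it has at most $|N(C_u)|+sb$ neighbours. These cells are the \emph{candidates} of $u$.

\step{Step 4: A tree of cells.} Starting from the root cell, we build a complete binary tree of depth $h$, level by level. For a cell $u$ with parent $p$, fix a terminal $D\in\cD_u$. The \emph{link} $L^i_u$ is the subpath of $P^D_i$ from $z_i(p)$ to $z_i(u)$. Apart from its first vertex, it lies in $C_p$. As the children of $u$ we choose two candidates whose regions
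\begin{itemize}
\item are adjacent to fewer than $2q$ of the vertices $z_i(u)$,
\item meet fewer than $q$ links of $u$, and
\item meet fewer than $q$ links of the sibling of $u$.
\end{itemize}
At the root only the first condition applies. By ($**$) and the pigeonhole principle, each condition excludes fewer than $mK^q$ candidates. There are at least $4mK^q$ candidates, so the choice is possible.

Let $u$ have parent $p$ and grandparent $p'$. Call $L^i_u$ \emph{lost} if $z_i(p)=z_i(p')$, or if it meets the region of a grandchild of $p$. Fewer than $2q+4q=6q$ links of $u$ are lost. If $L^i_u$ is not lost, its first vertex lies in $C_{p'}\cap N(C_p)\subseteq S_{p'}$. In particular, the link lies in $A$.

A vertex $v$ lies on at most eight links that are not lost. To see this, let $x$ be the deepest cell whose region contains $v$. If $v$ is the first vertex of such a link $L^i_u$, then $x=p'$, which leaves four choices for $u$. Otherwise $v\in C_p$, and $v$ is in no region of a grandchild of $p$. Then $p$ is $x$ or the parent of $x$, which leaves another four choices. The links of one cell are disjoint.

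\step{Step 5: Wires.} An index $i$ may be lost many times along a branch, so the wires must be able to change their index. A \emph{block} consists of a cell, its top, and the descendants at distance at most $\tau$. Choose two of its $2^\tau$ bottom cells as its \emph{exits}. The first block has its top at depth one. Its exits are the tops of the next blocks, and so on for $\lceil\log m\rceil$ generations. The regions of the exits of the last generation will be the taps. They are disjoint and connected, and there are at least $m$ of them.

Within a block, an index $i$ \emph{reaches} a bottom cell $v$ if no link of index $i$ between the top and $v$ is lost. These links then form a walk from the vertex $z_i$ of the top to $z_i(v)\in N(C_v)$. Each $v$ is reached by all but $6q\tau$ indices. Call $i$ \emph{good} for the block if it reaches at least three quarters of the bottom cells. By double counting, all but $24q\tau$ indices are good.

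For each exit $v$, choose distinct indices $i_v(1),\dots,i_v(q)$ that reach $v$ and are good for the one or two blocks containing $v$. This is possible because $K-q-54q\tau\ge q$. Consider a block and a number $c\le q$. Its exits $v$, and its top $v$ unless it is the first block, provide at most three good indices $i_v(c)$. At least $2^\tau/4\ge q+2$ bottom cells are reached by all of them. So we can choose such a cell $y_c$ for each $c$, with $y_1,\dots,y_q$ distinct and not exits.

Wire $c$ receives from each block the region of $y_c$, the walks of these indices from the top to $y_c$, and, for each exit $v$, the walk of index $i_v(c)$ from the top to $v$. This set is connected within each block, and consecutive blocks are joined at $z_{i_v(c)}(v)$. For a tap $C_v$, this vertex is adjacent to $C_v$. So every wire touches every tap.

Each link is used by at most three wires, and the regions of all cells $y_c$ are disjoint. The overlap is therefore at most $8\cdot3+1=25$. Finally, for one tap $C_v$, the vertices $z_{i_v(c)}(v)$ lie on different paths of one terminal, which lead back to $R\subseteq X$. We have found a bank as required, a contradiction.
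\end{proof}

From now on, let $\ell\ge2$ and $k\ge4$, and put
\[
d=\ell-1,\qquad a_j=\tow(j,k),\qquad q_j=a_{\max(j-2,0)}.
\]

\begin{definition}
Let $X$ be a $k$-connected set. An external bank is \emph{anchored} if its wires lie in $X$; its first $k$ wires are its \emph{ports}. An internal bank is \emph{anchored} if it has overlap $26$ and there are $k$ distinct vertices of $X$, its \emph{ports}, such that the $i$-th port touches the $i$-th wire.

For $j\ge1$, a \emph{$j$-unit} is a connected set $A$ together with either an anchored $(q_j,a_j)$-bank in $A$ or, if $j\ge3$, with $a_j$ disjoint $(j-2)$-units inside $A$. An \emph{$(\ell,k)$-obstruction} is a $k$-connected set $X$ together with a $d$-unit.
\end{definition}

For ELPs, where $\ell=3$, an obstruction is simply a bank with $k$ wires and $2^{2^k}$ taps.

\begin{theorem}\label{thm:structure}
There is a function $k^*=\poly(k)$, with $k^*=O(k\log k)$ for odd $\ell$, and an algorithm that, given $G$ and $k$, either finds an $(\ell,k^*)$-tapered TD of $G$ or correctly reports that $G$ has an $(\ell,k)$-obstruction. It runs in time $\tow(\ell,O(k))\cdot\poly(|G|)$.
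\end{theorem}
\begin{proof}
We may assume that $G$ is connected. Let $K=K(k)$. We first decompose a single nonempty $K$-core $X$. Its \emph{torso} $H$ is $G[X]$ with the neighbourhood of each component of $G-X$ made into a clique. For a set $A\subseteq X$ that is connected in $H$, let $\hat A$ be $A$ together with the adjacent components of $G-X$. Then $\hat A$ is connected in $G$, and $N_G(\hat A)=N_H(A)\subseteq X$.

An external bank in $\hat A$ is anchored. An internal bank with overlap $25$ can be anchored if $k$ disjoint paths lead from distinct wires to $X$. Stop each path at its first vertex in $X$, take this vertex as a port, and add the rest of the path, which lies in $\hat A$, to the wire.

Put $\beta_j=2K\cdot K(a_j)$ and $\mu_j=\mu(q_j,a_j,\beta_j)$. We describe a procedure $\Dec(j,A)$ for sets $A$ that are connected in $H$ and satisfy $|N_H(A)|\le\beta_j$. It either reports correctly that $\hat A$ carries a $j$-unit, or it returns a TD of $H[N_H[A]]$ whose root bag contains $N_H(A)$.

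\step{The case $j\le2$.} If $|A|\ge\mu_j$, report a unit; it exists by Lemma~\ref{lem:bank}. Otherwise return the single bag $N_H[A]$.

\step{The case $j\ge3$.} Apply Theorem~\ref{thm:lean} to $G$ with $K'=K(q_j)$, obtaining $(T,\chi)$. Let $\pi(v)=\{v\}$ for $v\in X$, and let $\pi(v)=N(F)$ if $v$ lies in a component $F$ of $G-X$. The bags $\chi'(t)=\bigcup_{v\in\chi(t)}\pi(v)$ form a TD of $H$, because $\{v\mid x\in\pi(v)\}$ is connected for each $x\in X$. For the same reason, its adhesions are the images of the old adhesions. They have at most $KK'=\beta_{j-2}/2$ vertices.

Suppose that $|\chi'(t)\cap A|\ge K\mu_j$ for some $t$. Greedily choose $\mu_j$ vertices $v\in\chi(t)$, each with a vertex in $\pi(v)\cap A$ that is not in the earlier sets $\pi(\cdot)$. They lie in $\hat A$, no two lie in the same component of $G-X$, and they have disjoint paths to $X$. Apply Lemma~\ref{lem:bank} to $\hat A$ and the core $\chi(t)$. If the bank is internal, take $3k\le q_j$ of the paths from its wires to $\chi(t)$, take $3k$ of the paths from $\chi(t)$ to $X$, and join them by disjoint paths using the connectivity of $\chi(t)$. No vertex is on more than three of the resulting $3k$ walks. By Menger's theorem, $k$ disjoint paths lead from distinct wires to $X$. In both cases we can report a unit.

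Otherwise we mark nodes of $T$, from the leaves up. Let $T_t$ consist of $t$ and the nodes reached from $t$ by descending through unmarked nodes only. Let $A_t$ be the set of vertices of $A$ that occur only in bags $\chi'$ of $T_t$. We mark $t$ if
\begin{enumerate}
\item[(i)] $t$ is the highest node containing some vertex of $N_H(A)$; or
\item[(ii)] two marked nodes have their parents in $T_t$; or
\item[(iii)] neither holds, and $\Dec(j-2,\cdot)$ reports a unit for some component of $H[A_t]$.
\end{enumerate}
The calls in (iii) are permitted. A neighbour of $A_t$ occurs both inside and outside $T_t$; for vertices of $N_H(A)$ this follows from (i). By (ii), at most two tree edges leave $T_t$. Hence $|N_H(A_t)|\le\beta_{j-2}$.

The sets $T_t$ of marked nodes are disjoint. So their sets $A_t$ are disjoint and non-adjacent in $H$, and the units reported in (iii) are disjoint subsets of $\hat A$. If $a_j$ nodes are marked by (iii), report a $j$-unit. Otherwise at most $2(a_j+\beta_j)$ nodes are marked, since the nodes marked by (ii) branch in the forest of marked nodes. Take as the root bag $N_H(A)$ together with $\chi'(t)\cap A$ for all marked $t$. Each component of what remains of $A$ is a component of some $H[A_t]$ with $t$ unmarked. A TD was returned for it, and we attach this TD to the root bag.

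The root bag made by $\Dec(j,\cdot)$ has at most $\beta_j+2(a_j+\beta_j)K\mu_j=2^{\poly(a_{j-1})}$ vertices. This is $\tow(j,O(k))$ for $j\ge2$, and $2^{\poly(k)}$ for $j=1$. The case $j=1$ does not arise from $\Dec(d,X)$ when $\ell$ is odd. So we can choose $k^*\ge K$ as stated, such that a bag at depth $i$ in the output of $\Dec(d,X)$ has at most $\tow(d-2i,k^*)-K$ vertices.

\step{Gluing.} Now let $(T,\chi)$ be given by Theorem~\ref{thm:lean} for $K$. Run $\Dec(d,X)$ for every nonempty bag $X$; its torso is connected. If a unit is reported, there is an obstruction. Otherwise we build recursively a TD of $G[N[C]]$ with $N(C)$ in its root bag. Here $C$ is connected, $|N(C)|<K$, and $N(C)\subseteq\chi(t)$ for the highest node $t$ whose bag meets $C$. We start with $C=V(G)$.

Take the TD of the torso of $\chi(t)$, intersect its bags with $C$, and add $N(C)$ to all of them. Each component $C'$ of $G[C]-\chi(t)$ is a component of $G-\chi(t)$. So $N(C')$ has fewer than $K$ vertices and is a clique of the torso, and it lies in one of the new bags. The highest node meeting $C'$ lies between $t$ and all other nodes meeting $C'$, so its bag contains $N(C')$. Recurse on $C'$, and attach the result to a bag containing $N(C')$. The attached root is thin for $k^*$. A bag at depth $i$ in the TD of a torso therefore has rank at least $d-2i$, and the TD is $(\ell,k^*)$-tapered.
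\end{proof}

\begin{lemma}\label{lem:converse}
If $G$ has an $(\ell,k)$-obstruction, then $w_\ell(G)\ge k/28$.
\end{lemma}
\begin{proof}
Suppose that there is an $(\ell,k_0)$-tapered TD with $k>28k_0$. No tap lies in a set $U$ with $|N(U)|\le k_0$ and $|U\cap X|\le k_0$. Indeed, each of the first $k$ wires of its bank, taken with its port, would meet $N(U)$ or lie in $U$. This is possible for at most $27k_0+k_0$ of them.

Let $t_0$ be a lowest thin node with $|U_{t_0}\cap X|>k_0$. No tap lies in $U_t$ for a thin node $t$ below $t_0$. Since $X$ is $k$-connected, at most $k_0$ of its vertices lie outside $U_{t_0}\cup\adh(t_0)$, so no tap lies there either. Consequently, a connected set that contains a tap and avoids $\chi(t_0)$ lies in $U_{t'}$ for a thick child $t'$ of $t_0$. The same holds at any node $t$ below $t_0$ for subsets of $U_t$.

The subunits of a $j$-unit outnumber the vertices of a bag of rank $j$. Starting with the $d$-unit at $t_0$, we can thus pass to a subunit and a thick child until we reach a $(q_j,a_j)$-bank at a node of rank $j$.

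At this node, and at every node reached from it through thick children, at most one thick child $t'$ has a tap of the bank inside $U_{t'}$. If there were two, then $j\ge3$, and all $q_j$ wires would meet $\adh(t')$, although $q_j>26\,\tow(j-2,k_0)$. Hence the bags along a single descending path, of ranks $j,j-2,\dots$, meet all taps. But they have at most $2\,\tow(j,k_0)<a_j$ vertices in total.
\end{proof}

\begin{theorem}\label{thm:qbf}
For $\ell\ge2$, $\QSAT_\ell$ can be decided in time $\tow(\ell,\poly(w_\ell(G)))\cdot\poly(n)$, where $G$ is the incidence graph. ASP consistency can be decided within this bound for $\ell=2$.
\end{theorem}
\begin{proof}
Run Theorem~\ref{thm:structure} for $k=4,5,\dots$. By Lemma~\ref{lem:converse}, it returns a TD for some $k\le28w_\ell(G)+1$. Apply Proposition~\ref{prop:dp}. For ASP, take the formula $\varphi$ from the proof of Theorem~\ref{thm:elp}, whose construction increases $w_2$ by a constant factor. The program has an answer set iff $\forall M\exists Z\varphi$ is false.
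\end{proof}

\section{Lower Bounds for Every Graph}

Fix an $(\ell,k)$-obstruction in a connected graph $G$. We encode a 3-CNF with $a_d^{\Omega(1)}$ variables as a game with $\ell$ rounds, whose winner is computed by a circuit that $G$ hosts.

The banks of the obstruction lie in disjoint units. We regard equal external wires of different banks as one wire. Then no vertex is on more than $27$ wires. We first reduce the connections between the banks to a structure whose size does not depend on $|G|$.

\begin{lemma}\label{lem:lines}
There are connected sets, called \emph{lines}, with no vertex in more than $27$ of them, such that the first $k$ wires of each bank lie in $k$ distinct lines. Call these the lines of the bank, and call two lines adjacent if they are lines of a common bank. In this graph, the lines of any two banks are joined by $k$ disjoint paths.
\end{lemma}
\begin{proof}
If there is one bank, take each of its first $k$ wires together with its port. Otherwise add to $G$ a terminal for each bank, adjacent to its ports. Since $X$ is $k$-connected, Theorem~\ref{thm:ho} applies. Use it until no two non-terminals are adjacent. The non-terminals now represent disjoint connected sets of $G$. Each terminal still has $k$ paths to another terminal that share no non-terminal, so its ports lie in $k$ distinct sets. A line is a set that contains a port, together with the wires of its ports. The paths between terminals alternate between lines and terminals, which gives the last claim.
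\end{proof}

\head{Items and Patterns.} The \emph{items} of a $j$-unit are its $a_j$ subunits or taps. For $j\ge3$, each item $x$ has a \emph{buffer} $B(x)$, which is a $(j-2)$-unit. If $x$ is a subunit, then $B(x)=x$. The taps of a bank share one buffer. It is a new unit on the same vertex set, whose bank consists of copies of the first $a_{j-2}$ taps and of the first $q_{j-2}$ wires. New units receive buffers in the same way, and they keep the lines of the original bank.

An item of a $j$-unit has a \emph{pattern}, which prescribes bits at some of $a_{j-1}$ positions. A string in $\{0,1\}^{a_{j-1}}$ \emph{matches} the pattern if it has these bits. For $j<d$, we number the items of each $j$-unit by all such strings, and the pattern of an item is its number.

The patterns of the $d$-unit encode the input, using binary codes as in~\cite{LM17}. Let $\nu=\lfloor(a_{d-1}-1)/3\rfloor$, and let $\psi$ be a 3-CNF with $N=2^{\nu-1}\ge a_d^{1/3}/4$ variables. Make three classes of copies of the variables, and let the $c$-th literal of each clause use class $c$. Add implications that make the copies equal, and pad each of them, in both polarities, with a variable of the missing class. Every clause is now a triple of literals, one from each class. We read the first $3\nu$ bits of a string as such a triple.

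Each of the $3N$ variables gets an item, whose pattern depends on the value of the variable. It matches the strings whose triple contains the true literal of that variable. Each triple that is not a clause gets an item whose pattern matches the strings with this triple. These at most $3N+2^{3\nu}\le a_d$ items are \emph{active}, and the others are not. An assignment satisfies the formula iff every string matches an active pattern.

\head{The Game.} Two players, Prover and Refuter, alternate for $\ell$ rounds. The first player to make an illegal move loses. If all moves are legal, the player who moved last wins.

A player \emph{selects} an object by setting its selection variable to $1$. The move is illegal if no object or a forbidden object is selected. To rule out several selections, the opponent colours all objects red or blue in the next round, and the selection counts as illegal if it contains both colours.

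In the first round, Prover chooses an assignment. Then the game passes through the stages $j=d,d-2,\dots$. At the start of stage $j$ there are $j$ rounds left, and Refuter is to move. There are two \emph{current} $j$-units, possibly equal, and some of their items are active. Initially both are the $d$-unit. A string is \emph{free} if it matches no active pattern.

\step{Stages $j\ge2$.} Refuter gives every item $x$ of every $j$-unit a position $y_x\in\{0,1\}^{a_{j-2}}$ and a bit $s_x$. The move is legal if the pattern of each active $x$ prescribes $1-s_x$ at position $y_x$.

\step{Stages $j\ge3$, continued.} Prover selects active items $x_0,x_1$ with $s_{x_0}=0$ and $s_{x_1}=1$. Their buffers become the current units. The bits of $y_x$ are indexed by the numbers $\xi$ of the items of $B(x)$. Refuter begins his next move by choosing a bit $e$. For $\sigma\in\{0,1\}$, item $\xi$ of $B(x_\sigma)$ becomes active if $y_{x_\sigma}[\xi]\ne e\oplus\sigma$. Stage $j-2$ follows.

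\step{The last two rounds.} These use a network. Its nodes are three copies of each line, and a \emph{sensor} $(x,i)$ for each $i\le k$ and each item $x$ of a $1$-unit or $2$-unit. All copies of the lines of one bank are adjacent, and $(x,i)$ is adjacent to the copies of the $i$-th line of its bank. The sensor $(x,i)$ has label $i$. In the second-to-last round, the player to move also labels the copies of lines, using $\lceil\log(k+1)\rceil$ bits each. In the last round, the other player gives every node a bit. He must give equal bits to adjacent nodes with equal labels. Item $x$ \emph{reads} the string formed by the bits of its $k$ sensors.

If the last stage is $j=1$, Refuter moves last, and no active item may read a string that matches its pattern. If it is $j=2$, Prover moves last, and for each $\sigma\in\{0,1\}$ some active item $x$ with $s_x=\sigma$ must read $y_x$.

\begin{lemma}\label{lem:game}
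Prover has a winning strategy iff $\psi$ is satisfiable.
\end{lemma}
\begin{proof}
Whatever the labels are, the last player can make all items read a string $\xi$ of his choice. He gives the bit $\xi_i$ to the nodes with label $i$, and $0$ to the other nodes.

Conversely, the labelling player can force all items of the two current units to read the same string. For $\sigma\in\{0,1\}$, he gives label $i$ to copy $\sigma$ of the $i$-th line of the $\sigma$-th current unit. He also gives label $i$ to copy $2$ of each line on the $i$-th path of Lemma~\ref{lem:lines}; the paths are trivial if the banks coincide. The sensors $(x,i)$ of both units are then connected through nodes with label $i$.

We show by induction that, after legal play, Refuter wins from the start of stage $j$ iff there is a free string. For $j=1$ this follows from the two facts above.

Let $j\ge2$. A \emph{conflict} is a pair of active items with equal positions $y_x$ and different bits $s_x$. There is a free string iff Refuter has a legal move without conflict. Given a free string, he chooses for each active $x$ a position where the string contradicts the pattern, and lets $s_x$ be the bit of the string there. Conversely, the pairs $(y_x,s_x)$ of the active items in a legal move without conflict extend to a string, which is free.

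It remains to show that, after a legal move, Prover wins iff there is a conflict. For $j=2$ this follows from the two facts above, with Refuter labelling as described. For $j\ge3$, Prover must select exactly one item on each side, or he loses. A string $\xi$ is free in the next stage iff $y_{x_0}[\xi]=e\ne y_{x_1}[\xi]$. By induction, Refuter can choose $e$ and win iff $y_{x_0}\ne y_{x_1}$. So Prover wins iff he can select a conflict.

The case $j=d$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:place}
The game can be modified, without changing its winner or its number of rounds, so that its outcome is computed by a circuit of size $a_d^{O(1)}$ that $G$ hosts with load $O(\log k)$.
\end{lemma}
\begin{proof}
At first we allow a \emph{table gate} for each item $x$ at a stage $j\ge2$. It tests whether the pattern of $x$ prescribes $1-s_x$ at position $y_x$. Its inputs are $y_x$, $s_x$ and possibly the value of a variable.

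\step{Placing the circuit.} Subdivide every edge of $G$ once, and enlarge each unit, tap, wire and line by the adjacent new vertices. Sets that touched now intersect, and each vertex is in $O(1)$ sets. For each tap and each wire or line of its bank, fix a common vertex, their \emph{contact}. A vertex is the contact of $O(1)$ pairs. We place variables and gates as follows.
\begin{itemize}
\item On the whole graph: the bits $e$, and the $O(1)$ gates that collect the conditions of each round and compute the winner.
\item On a unit: for each $\sigma$, a gate that says whether it is the $\sigma$-th current unit. Below the $d$-unit, this is the disjunction of the selection variables of the items whose buffer it is.
\item On an item $x$: the value of its variable, if any, the bit $s_x$, its selection and colour variables, its table gate, and $O(1)$ gates for its activity and its local conditions.
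\item The bit $y_x[\xi]$ lies on item $\xi$ of $x$ if $x$ is a unit. If $x$ is a tap, its $q_j$ bits lie on its contacts with the $q_j$ wires, one on each; for $j=2$ we use the lines instead.
\item On a wire, for each $j\ge3$ and $\sigma$: the disjunction, over its contacts with items $x$ of stage $j$, of ``$x$ is selected as $x_\sigma$, and the bit of $y_x$ at this contact is $1$''. Each conjunction lies on its contact. When only one item is selected as $x_\sigma$ and it is a tap, item $\xi$ of $B(x_\sigma)$ obtains $y_{x_\sigma}[\xi]$ from the corresponding wire, which it touches.
\item On a line: the labels and bits of its three copies. A sensor and the tests involving it lie on the contact of its tap and line. The tests between the copies of two lines of a bank lie on a tap reserved for this pair. There are enough taps, as $k^2\le2^k$.
\end{itemize}
The sets of connected gates intersect. Only the labels and their tests need more than $O(1)$ gates on a set, so the load is $O(\log k)$.

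\step{Removing the table gates.} We use recursive comparison of addresses, as in~\cite{FG04,PV06,FHP20}. Let $\lambda=\lceil\log k\rceil+1$. The inputs $y$ of a table gate $f(y)$ at stage $j$ are fixed by the end of Refuter's first move in that stage. Then $r=j-1\ge1$ rounds remain, and $|y|\le a_{j-2}+2\le\tow(r,\lambda)$.

For a string $z$ of length at most $\tow(i,\lambda)$, define a tree $T_i(z)$. Its root has a child for each position of $z$. The \emph{value} of this child is the bit of $z$ there, and its \emph{address} is the position, written with $\tow(i-1,\lambda)$ bits. If $i\ge2$, a child with address $z'$ is the root of a copy of $T_{i-1}(z')$.

For each table gate we add a side game with its own variables. It is played on the left tree $T_r(y)$ and on the right trees $T_r(z)$ with $f(z)=1$. In the round in which $y$ is fixed, Refuter selects the root of a right tree. The left root counts as selected. In each of the next $r$ rounds, the player to move selects on each side a child of the node selected last, and the two children must have different values. In the last round he also chooses a string of $\lambda$ bits, which must be the address of every selected leaf; no colouring is needed there. The winner is decided by the same convention as in the main game.

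By induction from the leaves, the player to move wins iff the two strings represented by the selected nodes differ. If they differ, he selects the same position on both sides, with different values. If they are equal, different values force different addresses. So Refuter can win the side game if $f(y)=1$, and Prover can win it otherwise. We replace the table gate by ``Refuter wins the side game''. Refuter's winning condition is monotone in the table gates, and the side games are independent. Hence the winner of the whole game is unchanged.

To test for different values, let the player announce the left value in an extra variable. A side game then has $O(\lambda)$ central gates and variables, which we place on the set of the table gate. Each tree node has $O(1)$ more. These are connected only to those of its parent and children, to central ones, and, at depth one on the left, to one bit of $y$. The left root can be omitted.

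A forest of bounded depth is hosted by a path with bounded load: use one vertex for each leaf, in order, and place each node on the interval of its leaves. For each bit of $y$, attach such a path at a vertex common to its set and that of the table gate. Attach another path for the right trees at any vertex of the latter set. Extend the sets of the central gates and of the bit along these paths. Each vertex receives $O(1)$ paths, which can be concatenated. Finally, simulate the path attached at a vertex by subdividing an incident edge, extending the sets that use this edge over the new vertices. The load stays $O(\log k)$. A table has at most $4a_{j-1}$ rows, and $\lambda\le k$, so the total size is $a_d^{O(1)}$.
\end{proof}

\begin{theorem}\label{thm:hard}
For every $\ell\ge2$ there is an $\varepsilon>0$ such that the following holds for every graph $G$ with sufficiently large $w=w_\ell(G)$. Let $w'=\varepsilon w/\log w$ if $\ell$ is odd, and $w'=w^\varepsilon$ if $\ell$ is even. For some $N$ with $\tow(\ell-1,w')\le N\le\tow(\ell-1,w)$, a circuit of size $N^{O(1)}$ reduces 3-SAT with $N$ variables to $\QSAT_\ell$ (to its complement if $\ell$ is even), and $G$ hosts all the resulting instances with load $O(\log^2w)$.

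There are such reductions also to ASP consistency for $\ell=2$, and to world view existence for $\ell=3$.
\end{theorem}
\begin{proof}
Take the largest $k$ with $k^*<w$. By Theorem~\ref{thm:structure}, a component of $G$ has an $(\ell,k)$-obstruction. For large $k$, the number $N\ge a_d^{1/3}/4$ is at least $\tow(d,k/4)$, which gives the stated range.

Take the circuit of Lemma~\ref{lem:place}, with the output ``the player who moves last wins''. Quantify the variables round by round, with that player existential, and apply the Tseitin encoding. The variable and the clause of a gate inherit its set. The binary clause of a connection is placed on a common vertex of the two sets. The load is $O(\log^2k)$. By Lemma~\ref{lem:game}, this is the desired reduction. It takes time $N^{O(1)}$ given the nesting of the units and the sharing of wires and lines, and this information has size $N^{O(1)}$.

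For programs we use saturation~\cite{EG95}. Let $\varphi$ be the matrix and $Z$ the innermost block. Use atoms $v,\bar v$ for the two literals of each variable $v$. For $z\in Z$, take the rules
\[
z\vee\bar z,\qquad z\leftarrow\sat,\qquad\bar z\leftarrow\sat.
\]
For each clause, take a rule with head $\sat$ whose body lists the atoms of the complements of its literals. Fix values for the other variables. Then an answer set exists. If $\exists Z\varphi$ holds, no answer set contains $\sat$, and otherwise the only answer set contains it. For $\ell=2$, add $v\vee\bar v$ for the outer variables, and $\bot\leftarrow\neg\sat$. This program is consistent iff the QBF is false.

For $\ell=3$, add $v\vee\bar v$ for the universal variables, and add
\[
x\leftarrow\eneg\bar x,\qquad\bar x\leftarrow\eneg x,\qquad\bad\leftarrow\eneg\neg\sat,\qquad\bot\leftarrow\neg\eneg\bad,
\]
where $x$ ranges over the outermost block (cf.~\cite{SE16}). Let $I$ be a candidate world view. If $\bad\in I$, the last rule excludes every answer set containing $\bad$, which is impossible. So $\bad\notin I$, and the last rule is void. If $\neg\sat\notin I$, then $\bad$ is a fact and belongs to $I$. So $\neg\sat\in I$.

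If neither $x$ nor $\bar x$ is in $I$, both are facts. If both are in $I$, no answer set contains both. So exactly one of them is in $I$, and the reduct makes it true and the other false. Thus $I$ fixes an assignment to the outermost block for which no answer set contains $\sat$, and the QBF is true. Conversely, take a winning assignment to this block and the corresponding reduct just described. The literals true in all its answer sets include $\neg\sat$ and $\neg\bad$, and they reproduce this reduct. So they form a candidate world view.

Place the atoms and rules of each variable or clause on its set. Place $\sat$, $\bad$ and the remaining rules on the whole component. The load grows by a constant factor.
\end{proof}

\begin{corollary}\label{cor:opt}
Assume \textup{(H)}, and let $p$ be any robust graph parameter.
\begin{enumerate}
\item For every algorithm for world view existence, every graph $G$ with sufficiently large $w=w_3(G)$ hosts, with load $O(\log^2w)$, a program of size $\tow(2,O(w))$ on which the algorithm takes time $\tow(3,\Omega(w/\log w))$.
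\item If world view existence can be decided in time $\tow(3,O(p))\cdot\poly(n)$, then there is a constant $c'$ such that $w_3(G)=O(p(G)\log^{c'}(2p(G)))$ for all graphs $G$.
\item If $\QSAT_\ell$ with $\ell\ge2$ can be decided in time $\tow(\ell,\poly(p))\cdot\poly(n)$, then $w_\ell(G)\le\poly(p(G))$ for all graphs $G$. The same holds for ASP consistency with $\ell=2$.
\end{enumerate}
\end{corollary}
\begin{proof}
An algorithm that takes time at most $T$ on the instances of Theorem~\ref{thm:hard} yields a circuit of size $(TN)^{O(1)}$ for 3-SAT with $N$ variables. By (H), $T\ge2^{\Omega(N^\delta)}$. This proves (1).

The instances have size $N^{O(1)}$. By robustness, their parameter is $O(p(G)\log^{2c}w)$. In (2) we therefore get $\tow(3,O(p(G)\log^{2c}w))\ge2^{\Omega(N^\delta)}$. Taking logarithms three times gives $w/\log w=O(p(G)\log^{2c}w)$, which implies the claim. In (3), the same argument gives $w^\varepsilon\le\poly(p(G)\log w)$.
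\end{proof}

\section{Conclusions}

Above NP, treewidth can be beaten. The measure $w_\ell$ is robust and supports a tower of the same height as treewidth, although it can be smaller by $\ell-1$ exponentials. Under (H), no robust parameter does substantially better. For ELPs, a decomposition should keep the interfaces between its parts small, while the parts themselves may be doubly exponentially larger.

Tree decompositions with separate bounds on bags and adhesions were studied by Geelen and Joeris~\cite{GJ16} and by Diestel and Oum~\cite{DO19}. Geelen and Joeris determine the unavoidable minors of graphs with a sufficiently large $k$-connected set. Lemma~\ref{lem:bank} is a quantitative relative of their theorem, which allows congestion in the spirit of Reed and Wood~\cite{RW12}. Rambaud's $k$-treedepth~\cite{R25} also combines sums of small order with vertex deletion, but without bags on several scales.

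Three questions remain. First, can the logarithmic gap for ELPs, and the polynomial gap for even $\ell$, be closed? Second, what is the complexity on a given graph when the load must be constant? Third, what is the optimal measure for formula evaluation in world views, the $\Sigma^P_4$-complete problem of~\cite{SE16,HMW20}? The witnesses that a candidate world view needs for its unknown atoms are not covered by Lemma~\ref{lem:two}, so the answer need not be $w_4$.

\end{document}
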